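\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries The Kleitman and Katona theorems with one forbidden value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman's diameter theorem gives the largest size of a family $\F\subseteq 2^{[n]}$ in which all Hamming distances are less than $D$. We prove that there is an absolute constant $\eps>0$ such that, for every even $D$ with $(1-\eps)n\le D<n$, the same bound holds when only the single distance $D$ is forbidden. We also find all extremal families and prove a stability result. This determines exactly the independence number of the Frankl--R\"odl graphs in a linear range, with no arithmetic condition on $D/2$. The same method solves the non-uniform forbidden intersection problem of Erd\H{o}s for all $1\le t\le\eps n$: the largest family in which no two members share exactly $t$ elements consists of a largest $(t+1)$-intersecting family and all sets of size less than $t$. Frankl and F\"uredi proved this in 1984 for fixed $t$ and large $n$.
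\end{abstract}

{\bf AMS Classification}: 05D05; 05C65

{\bf Key words}: Kleitman diameter theorem; Forbidden distance; Forbidden intersection; Stability

\section{Introduction}

Many theorems of extremal set theory bound the size of a family in which unions or distances stay below a threshold. The rigidity of such a theorem can be tested in two ways. One may ask which families come close to the bound, or one may ask how much of the hypothesis is needed. This paper concerns the second question, for the theorems of Katona and Kleitman.

We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. For $\F\subseteq 2^{[n]}$, let $\F_i$ be the family of its $i$-element members, and let $\F^c=\{[n]\setminus F:F\in\F\}$. The symmetric difference of $F$ and $G$ is denoted by $F+G$, and their \emph{distance} is $|F+G|$. The \emph{diameter} $\Delta(\F)$ is the largest distance between members of $\F$. A \emph{translation} of $\F$ is a family $\F+A=\{F+A:F\in\F\}$.

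\subsection{Restricted union: Katona's theorem}

A family is \emph{$s$-union} if the union of any two members has at most $s$ elements. It is \emph{$t$-intersecting} if any two members share at least $t$ elements. Thus $\F$ is $(t+1)$-intersecting exactly when $\F^c$ is $(n-t-1)$-union. Put
\[
\K(n,2d)=\{F\subseteq[n]:|F|\le d\},\qquad
\K(n,2d+1)=\{F\subseteq[n]:|F\setminus\{1\}|\le d\}.
\]

\begin{theorem}[Katona \cite{Ka}]\label{katona}
Let $2\le s\le n-2$. Every $s$-union family in $2^{[n]}$ has at most $|\K(n,s)|$ members. Up to a permutation of $[n]$, equality holds only for $\K(n,s)$.
\end{theorem}

The next largest $s$-union families were found by Frankl \cite{F17a}, and the ones after those by Li and Wu \cite{LW}.

\subsection{Restricted diameter: Kleitman's theorem}

An $s$-union family has diameter at most $s$. Kleitman showed that this weaker condition gives the same bound, and Frankl settled the case of equality.

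\begin{theorem}[Kleitman \cite{Kl}, Frankl \cite{F17b}]\label{kleitman}
Let $2\le s\le n-2$. Every family in $2^{[n]}$ of diameter at most $s$ has at most $|\K(n,s)|$ members. Up to a permutation of $[n]$, equality holds only for the translations of $\K(n,s)$.
\end{theorem}

Two levels of stability are known. We state them for even diameter, in the form used below.

\begin{theorem}[Frankl \cite{F17b}; Wu, Li, Feng, Liu and Yu \cite{WLFLY}]\label{stab}
Let $6\le 2d\le n-2$, and let $\F\subseteq2^{[n]}$ have diameter at most $2d$.
\begin{itemize}
\item[\rm(i)] If $|\F|>|\K(n,2d)|-\binom{n-d-1}{d}+1$, then $\F$ lies in a translation of $\K(n,2d)$.
\item[\rm(ii)] If $|\F|>|\K(n,2d)|-\binom{n-d-1}{d}-\binom{n-d-2}{d-1}+2$, then all but at most one of the members of $\F$ lie in one translation of $\K(n,2d)$.
\end{itemize}
\end{theorem}

Part (ii) follows from the main theorem of \cite{WLFLY}, which also lists the families attaining the threshold in (i). These results rest on down-shifts, which preserve an upper bound on the diameter. Down-shifts do not preserve the absence of a single distance.

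\subsection{One forbidden value: the Frankl--R\"odl theorem}

Erd\H{o}s \cite{Er} asked how large $\F\subseteq2^{[n]}$ can be if no two members share exactly $t$ elements. A natural example is
\[
\K^*(n,t)=\K(n,n-t-1)^c\cup\{F\subseteq[n]:|F|<t\}.
\]
Frankl \cite{F77} showed that it is optimal for $t=1$. For larger $t$, the following is known.

\begin{theorem}[Frankl and F\"uredi \cite{FF}]\label{FF}
Let $t\ge1$ and $n\ge n_0(t)$. If $|F\cap G|\ne t$ for all distinct $F,G\in\F\subseteq2^{[n]}$, then $|\F|\le|\K^*(n,t)|$.
\end{theorem}

When $t$ is proportional to $n$, there is an exponential bound, whose base is not sharp.

\begin{theorem}[Frankl and R\"odl \cite{FR}]\label{FR}
For every $0<\eta<1/4$ there is $\gamma>0$ with the following property. If $\eta m\le\ell\le(1/2-\eta)m$, and $\A,\B\subseteq2^{[m]}$ satisfy $|A\cap B|\neq\ell$ for all $A\in\A$ and $B\in\B$, then $|\A||\B|\le(4-\gamma)^m$.
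\end{theorem}

Keevash and Long \cite{KL} gave another proof and several extensions. Dodos and Karamanlis \cite{DK} obtained subgaussian bounds for biased measures.

Frankl and R\"odl also proved an exponential bound for families that avoid one distance $D$. The graph on $2^{[n]}$ whose edges are the pairs at distance $D$ is now called a \emph{Frankl--R\"odl graph}. For $D$ close to $n$, these graphs are standard sources of integrality gaps; see \cite{KOTZ}. For odd $D\le n$ the graph is regular and bipartite, so only even $D$ is of interest. Linear algebra in the style of Frankl and Wilson \cite{FW} gives sharp bounds under arithmetic conditions. For example, the case $D=n/2$ is solved when $n/4$ is a prime power \cite{F86,IT}.

Jiang and Yang \cite{JY} recently studied the forbidden distance problem. Their tools include Theorem \ref{kleitman} and a one-step neighbourhood estimate based on Harper's theorem, and Section \ref{partII} uses tools of the same kind. We have seen only part of that preprint, and we claim no priority for the distances it covers.

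\begin{problem}\label{prob}
Do the exact bounds of Theorems \ref{katona} and \ref{kleitman} survive when only one value is forbidden and $n-s$ is allowed to grow linearly with $n$?
\end{problem}

Table \ref{tab} shows where this problem sits.

\begin{table}[h]
\centering
\caption{Two forms of rigidity.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Property}&\textbf{Base theorem}&\textbf{Stability}&\textbf{One forbidden value}\\ \hline
Union&Theorem \ref{katona}&\cite{F17a,LW}&Theorems \ref{FF} and \ref{mainI}\\ \hline
Diameter&Theorem \ref{kleitman}&Theorem \ref{stab}&Theorem \ref{mainD}\\ \hline
\end{tabular}
\end{table}

\subsection{Main results}

We answer Problem \ref{prob} affirmatively when $n-s\le\eps n$. Let
\[
\E(n,d)=\{F\subseteq[n]:|F|\le d,\ |F|\equiv d \pmod 2\}.
\]

\begin{theorem}[Main result for distances]\label{mainD}
There is an absolute constant $\eps>0$ such that the following holds. Let $D=2d+2$ satisfy $(1-\eps)n\le D<n$. If no two members of $\F\subseteq2^{[n]}$ are at distance exactly $D$, then
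\[
|\F|\le|\K(n,D-1)|=2\sum_{i=0}^{d}\binom{n-1}{i}.
\]
Equality holds if and only if $\F=(\E(n,d)+A)\cup(\E(n,d)+B)$ for some $A,B\subseteq[n]$ with $|A+B|$ odd.
\end{theorem}

In particular, for $D=n-t$ in this range, the independence ratio of the Frankl--R\"odl graph is $\Phi(-t/\sqrt n)+O(n^{-1/2})$, where $\Phi$ is the standard normal distribution function. For $t=\beta n$ with $\beta\le\eps$ fixed, the independence number is $2^{(H((1-\beta)/2)+o(1))n}$, where $H$ is the binary entropy.

\begin{theorem}[Main result for intersections]\label{mainI}
There is an absolute constant $\eps>0$ such that the following holds. Let $1\le t\le\eps n$. If $|F\cap G|\ne t$ for all distinct $F,G\in\F\subseteq2^{[n]}$, then
\[
|\F|\le|\K^*(n,t)|=|\K(n,n-t-1)|+\sum_{i=0}^{t-1}\binom ni .
\]
Up to a permutation of $[n]$, equality holds only for $\K^*(n,t)$.
\end{theorem}

Thus $n_0(t)$ in Theorem \ref{FF} can be taken linear in $t$.

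Theorem \ref{mainD} is derived from the next result, which treats even diameter. Here two distances have to be forbidden, since the sets of even size avoid every odd distance.

\begin{theorem}\label{removal}
For every $\delta>0$ there is $\eps>0$ such that the following holds. Let $(1-\eps)n\le2d\le n-2$, and suppose that no two members of $\F\subseteq2^{[n]}$ are at distance $2d+1$ or $2d+2$. Let $\cS$ consist of those members of $\F$ that are within distance $2d$ of every member of $\F$. Then
\[
|\F\setminus\cS|\le\delta\,\big(|\K(n,2d)|-|\F|\big).
\]
In particular $|\F|\le|\K(n,2d)|$, with equality only for the translations of $\K(n,2d)$.
\end{theorem}

Since $\Delta(\cS)\le2d$, stability results for Kleitman's theorem now apply to $\F$ with a small loss. At the first level there is no loss.

\begin{corollary}\label{cor}
There is an absolute constant $\eps>0$ such that, under the hypotheses of Theorem \ref{removal}, the inequality $|\F|\ge|\K(n,2d)|-\binom{n-d-1}{d}+1$ implies $\Delta(\F)\le2d$. Hence Theorem \ref{stab}(i), together with the list of its extremal families in \cite{WLFLY}, remains valid when only the distances $2d+1$ and $2d+2$ are forbidden.
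\end{corollary}

\begin{remark}
Our $\eps$ is small, and we have not tried to optimize it. Some restriction on $D$ is necessary: for $D=n/2$, an extremal family of the form in Theorem \ref{mainD} can be doubled by adding all complements. The case $D=n/2$ for general $n$ is beyond the method of this paper.
\end{remark}

\section{Preliminaries}

From now on,
\[
1\le t\le\eps n,\qquad s=n-t-1,\qquad d=\lfloor s/2\rfloor,\qquad M=|\K(n,s)|,
\]
where $\eps>0$ is small enough for the statement at hand. Note that $n\ge1/\eps$, so $n$ is large. Put $V_m(r)=\sum_{i\le r}\binom mi$. Then $M=V_n(d)$ if $s$ is even, and $M=2V_{n-1}(d)\ge V_n(d)$ if $s$ is odd. Let $N^h(\F)$ be the family of all sets within distance $h$ of some member of $\F$, and write $N(\F)=N^1(\F)$.

\subsection{Hamming balls and their neighbourhoods}

\begin{lemma}\label{balls}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For $0\le r\le m$ and $g\ge0$ we have $\binom m{r+g}/\binom mr\le V_m(r+g)/V_m(r)$. Moreover, $V_m(r+1)/V_m(r)$ is non-increasing in $r\ge0$.
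\item[\rm(ii)] Given $\eta>0$, if $\eps$ is small enough, then $V_m(d+k)\le(1+\eta)^kV_m(d)$ for $m\in\{n-1,n\}$ and all $k\ge0$.
\item[\rm(iii)] For $r\ge1$, a family in $2^{[n]}$ of diameter at most $2r$ has at most $2V_n(r)$ members.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ratio $\binom m{i+g}/\binom mi$ is non-increasing in $i$. Hence
\[
V_m(r+g)\ge\sum_{i=0}^r\binom m{i+g}\ge V_m(r)\binom m{r+g}\Big/\binom mr .
\]
For $r<m$, the fraction $V_m(r+2)/V_m(r+1)$ is a mediant of $V_m(r+1)/V_m(r)$ and $\binom m{r+2}/\binom m{r+1}$. The last of these is at most $\binom m{r+1}/\binom mr\le V_m(r+1)/V_m(r)$. This proves the monotonicity, since the ratio equals $1$ for $r\ge m$.

(ii) Let $L=\lceil2/\eta\rceil$. As $\eps\to0$, we have $m\to\infty$ and $d/m\to1/2$. So for small $\eps$ we have $\binom m{d+1-i}\ge\frac12\binom m{d+1}$ for $1\le i\le L$. This gives $\binom m{d+1}\le\eta V_m(d)$, which is the case $k=1$. The general case follows from (i).

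(iii) If $2r\le n-2$, apply Theorem \ref{kleitman}. Otherwise $2V_n(r)\ge2^n$.
\end{proof}

The \emph{simplicial order} on $2^{[m]}$ lists the sets by size, and lexicographically within each size. Harper's theorem \cite{Ha} states that, among families of a given size, the initial segment of this order minimizes $|N^h(\cdot)|$ for every $h$; see \cite{Bo}. Both $\K(m,2r)$ and $\K(m,2r+1)$ are initial segments.

\begin{lemma}\label{harper}
Let $\cS\subseteq2^{[n]}$ have size $M-z$, where $0\le z\le M/4$. Then
\begin{itemize}
\item[\rm(i)] $|N^t(\cS)|\ge2^n-M-16z$;
\item[\rm(ii)] if $s$ is even, $|N(\cS)|+|N^{t-1}(\cS)|\ge2^n-32z$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=2d+t+1$, so that $m=n$ for even $s$ and $m=n-1$ for odd $s$. Write $V=V_m$. We first show that if $\A\subseteq2^{[m]}$ has size $V(d)-y$ with $0\le y\le V(d)/2$, then
\begin{equation}\label{slope}
|N^h(\A)|\ge V(d+h)-16y\qquad\text{for }h\in\{1,\,t-1,\,t\}.
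\end{equation}

Write $|\A|=V(r-1)+\theta\binom mr$ with $0<\theta\le1$ and $r\le d$. The $(r+h)$-sets that contain a member of a given family of $r$-sets have at least the same density in their layer, by double counting. Harper's theorem therefore gives $|N^h(\A)|\ge V(r+h-1)+\theta\binom m{r+h}$. Consequently,
\[
V(d+h)-|N^h(\A)|\le(1-\theta)\binom m{r+h}+\sum_{i=r+1}^d\binom m{i+h}\le y\binom m{r+h}\Big/\binom mr .
\]
We have $\binom m{r+h}=\binom m{r+g}$, where $g=1$ if $h=1$, and $g=m-h-2r$ otherwise. In both cases $0\le g\le2(d-r)+2$. Also $V(d)\le2|\A|\le2V(r)$. By Lemma \ref{balls}(i), and Lemma \ref{balls}(ii) with $\eta=1$,
\[
\frac{\binom m{r+h}}{\binom mr}\le\frac{V(2d+2-r)}{V(r)}
=\frac{V(2d+2-r)}{V(d+2)}\cdot\frac{V(d+2)}{V(d)}\cdot\frac{V(d)}{V(r)}
\le4\left(\frac{V(d)}{V(r)}\right)^2\le16 .
\]
This proves \eqref{slope}.

Note that $V(d+t)=2^m-V(d)$ and $V(d+1)+V(d+t-1)=2^m$. For even $s$, both assertions now follow from \eqref{slope}.

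Let $s$ be odd. By Harper's theorem we may assume that $\cS$ is an initial segment, so $\cS\subseteq\K(n,2d+1)$. Split $\cS$ according to whether its members contain $1$, and delete that element. This gives two families on $[2,n]$ of sizes $V(d)-y_0$ and $V(d)-y_1$. Here $y_0,y_1\ge0$ and $y_0+y_1=z\le V(d)/2$. Applying \eqref{slope} to each of them yields $|N^t(\cS)|\ge2V(d+t)-16z=2^n-M-16z$.
\end{proof}

\subsection{Dense pairs of families}

Theorem \ref{FR} is used only through the following lemma.

\begin{lemma}\label{dense}
There are absolute constants $c>0$ and $K_0$ with the following property. Let $j\ge K_0$, and let $\A,\B\subseteq2^{[j]}$ each have at least $e^{-cj}2^j$ members. Then
\begin{itemize}
\item[\rm(i)] some $A\in\A$ and $B\in\B$ satisfy $|A\cap B|=\lfloor j/4\rfloor$;
\item[\rm(ii)] some $A\in\A$ and $B\in\B$ satisfy $j-|A+B|\in\{\lfloor j/2\rfloor-1,\lfloor j/2\rfloor\}$.
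\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma$ from Theorem \ref{FR} with $\eta=1/8$. Choose $0<c\le1/400$ with $4e^{-4c}>4-\gamma$. Then choose $K_0\ge100$ such that $j+1\le e^{cj}$ for all $j\ge K_0$. Part (i) is immediate from Theorem \ref{FR}.

For (ii), choose $a$ and $b$ such that $|\A_a|,|\B_b|\ge e^{-2cj}2^j$. Hoeffding's bound $\binom ja\le2^j\exp(-2(a-j/2)^2/j)$ shows that $|a-j/2|\le j/20$, and the same holds for $b$. Hence
\[
\ell=\big\lfloor(a+b-\lceil j/2\rceil)/2\big\rfloor
\]
lies between $j/8$ and $3j/8$. Theorem \ref{FR} gives $A\in\A_a$ and $B\in\B_b$ with $|A\cap B|=\ell$. For this pair, $j-|A+B|=j-a-b+2\ell$ has one of the two stated values.
\end{proof}

\subsection{Intersecting families with many small members}

The next lemma is Katona's proof of Theorem \ref{katona}, with one discarded term retained.

\begin{lemma}\label{shadow}
If $\G\subseteq2^{[n]}$ is $(t+1)$-intersecting, then $|\G|+\frac tn|\G_{\lfloor n/2\rfloor}|\le M$.
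\end{lemma}

\begin{proof}
Let $t<i\le(n+t)/2$. By Katona's intersecting shadow theorem \cite{Ka}, the number of $(i-t)$-sets contained in members of the $(t+1)$-intersecting family $\G_i$ is at least
\[
|\G_i|\binom{2i-t-1}{i-t}\Big/\binom{2i-t-1}{i}=\frac i{i-t}\,|\G_i| .
\]
The complement of such a set meets some member of $\G_i$ in exactly $t$ elements, so it is not in $\G$. Thus
\begin{equation}\label{layers}
\frac i{i-t}\,|\G_i|+|\G_{n+t-i}|\le\binom n{i-t}.
\end{equation}
If $s$ is odd, then \eqref{layers} for $i=(n+t)/2$ reads $|\G_i|\le\binom{n-1}d$. Add this bound (when $s$ is odd), the bound $|\G_n|\le1$, and \eqref{layers} for all $t<i<(n+t)/2$. The right-hand sides sum to $M$. Since $\G$ has no member of size at most $t$, the left-hand sides sum to at least $|\G|+\frac tn|\G_{\lfloor n/2\rfloor}|$.
\end{proof}

\section{Proofs of the main results}

\subsection{Structure of the proof and new ingredients}

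We consider the following two conditions on a family $\F\subseteq2^{[n]}$. In both, $F=G$ is allowed.
\begin{itemize}
\item[(D)] $\psi(F,G)\notin\{t-1,t\}$ for all $F,G\in\F$, where $\psi(F,G)=n-|F+G|$.
\item[(I)] $\psi(F,G)\ne t$ for all $F,G\in\F$, where $\psi(F,G)=|F\cap G|$.
\end{itemize}
In either case $\psi$ is a sum of contributions from the individual coordinates, and $|F+G|\le n-\psi(F,G)$. Call $F\in\F$ \emph{safe} if $\psi(F,G)\ge t+1$ for all $G\in\F$. The safe members satisfy the hypothesis of Kleitman's or Katona's theorem, so the task is to control the others.

\begin{description}
\item[Part I (Section \ref{partI}).] After deleting at most $\delta M$ members, the diameter exceeds $s$ by at most a constant.
\item[Part II (Section \ref{partII}).] Under (D), the unsafe members have a much larger neighbourhood. By Part I there are few of them. By Lemma \ref{harper}, they then cost more than they contribute.
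\item[Part III (Section \ref{partIII}).] The same argument works under (I), once very small sets are treated separately.
\end{description}

Passing from an approximate result to an exact one is a familiar scheme; Ellis, Keller and Lifshitz \cite{EKL} used it for the uniform forbidden intersection problem. Treating a block of coordinates separately from the rest also appears in \cite{KL}.

The main new ingredient is in Part I, where a non-sharp theorem is turned into a sharp one. We apply Theorem \ref{FR} inside the block $[j]$, and we choose $j$ for each pair of members by an intermediate value argument. This can fail only if one of the two members lies in an exponentially sparse fibre. Failure at scale $k$ relaxes the diameter by $k$, which costs a factor $(1+\eta)^k$, while sparseness gains a factor $e^{-ck}$. Since $\eta\to0$ as $\eps\to0$, the constant $c$ only limits the range of $t$. It does not enter the final bound.

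\subsection{Part I: Bounding the diameter up to a constant}\label{partI}

\begin{prop}\label{thin}
For every $\delta>0$ there is $\eps>0$ such that every family $\F$ satisfying {\rm(D)} or {\rm(I)} has a subfamily $\F^*$ with
\[
|\F\setminus\F^*|\le\delta M\qquad\text{and}\qquad|N(\F^*)|\le4M .
\]
\end{prop}

\begin{proof}
Let $c$ and $K_0$ be as in Lemma \ref{dense}. Choose $K\ge K_0$ with $\sum_{k>K}2e^{-ck/2}\le\delta$. Next choose $\eta>0$ with $1+\eta\le e^{c/2}$ and $(1+\eta)^{K+1}\le2$. Finally, take $\eps$ so small that Lemma \ref{balls}(ii) holds for this $\eta$ and that $K,4t\le n$.

The \emph{$j$-fibre} of $F\in\F$ is the family
\[
\{A\subseteq[j]:A\cup(F\setminus[j])\in\F\}.
\]
Call $F$ \emph{$j$-thin} if its $j$-fibre has fewer than $e^{-cj}2^j$ members. Let $\kappa(F)$ be the largest $j$ with $K<j\le4t$ for which $F$ is $j$-thin, and put $\kappa(F)=K$ if there is no such $j$. Let $\F^{(k)}=\{F\in\F:\kappa(F)=k\}$. Write $\psi_j(F,G)$ for the contribution of the coordinates in $[j+1,n]$ to $\psi(F,G)$.

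We claim that
\begin{equation}\label{tail}
\psi_k(F,G)\ge t+1-k\qquad\text{for all }F,G\in\F^{(k)}.
\end{equation}
Suppose instead that $\psi_k(F,G)\le t-k$. Then $k\le t$, so $k+1\le4t$. Put $h(j)=\lfloor j/2\rfloor$ under (D) and $h(j)=\lfloor j/4\rfloor$ under (I), and let
\[
\varphi(j)=\psi_j(F,G)+h(j).
\]
Since $h(k+1)\le k$, we have $\varphi(k+1)\le t$. We also have $\varphi(4t)\ge t$, and $\varphi(j+1)\le\varphi(j)+1$ for every $j$. Hence $\varphi(j)=t$ for some $j$ with $k<j\le4t$.

By the definition of $\kappa$, neither $F$ nor $G$ is $j$-thin. Apply Lemma \ref{dense} to their $j$-fibres, using part (ii) under (D) and part (i) under (I). It gives members $F'=A\cup(F\setminus[j])$ and $G'=B\cup(G\setminus[j])$ of $\F$ such that
\[
\psi(F',G')\in\{t-1,t\}\ \text{ under (D)},\qquad\psi(F',G')=t\ \text{ under (I)}.
\]
This contradiction proves \eqref{tail}.

Now let
\[
\G^{(k)}=\{A\cup(F\setminus[k]):A\subseteq[k],\ F\in\F^{(k)}\}.
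\]
By \eqref{tail}, any two members of $\G^{(k)}$ agree in at least $t+1-k$ coordinates. Thus $\Delta(\G^{(k)})\le s+k\le2(d+k)$. Lemma \ref{balls} gives
\[
|\G^{(k)}|\le2V_n(d+k)\le2(1+\eta)^kM .
\]
For $k>K$, every member of $\F^{(k)}$ is $k$-thin. Therefore $|\F^{(k)}|\le e^{-ck}|\G^{(k)}|\le2e^{-ck/2}M$.

Take $\F^*=\F^{(K)}$. Summing over $k>K$ gives $|\F\setminus\F^*|\le\delta M$. Moreover, $N(\F^*)$ has diameter at most $s+K+2\le2(d+K+1)$. Hence $|N(\F^*)|\le2(1+\eta)^{K+1}M\le4M$.
\end{proof}

\subsection{Part II: Forbidden distances}\label{partII}

In this part $s=2d$, and $\F$ satisfies (D). That is, $\F$ avoids the distances $2d+1$ and $2d+2$. Let $\cS$ be the family of safe members, and put $\X=\F\setminus\cS$. Every $F\in\X$ has some $G\in\F$ with $\psi(F,G)\le t-2$.

\begin{lemma}\label{expandD}
Every $\Y\subseteq\X$ satisfies $|N(\Y)|\ge\frac{n-t}{t}\,|\Y|$.
\end{lemma}

\begin{proof}
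We list the members of $\Y$ one at a time. At each step, consider all pairs $(F,G)$ such that $F\in\Y$ is not yet listed, $G\in\F$ and $\psi(F,G)\le t-2$. Choose one with $\psi(F,G)$ largest, and list $F$ next. Let $T_F=[n]\setminus(F+G)$, so that $|T_F|\le t-2$. We say that $F$ \emph{produces} the sets $F+\{b\}$ with $b\notin T_F$. There are at least $n-t$ of them, and they lie in $N(\Y)$.

It suffices to show that each set $W$ is produced at most $t$ times. Let $F$ be the first member that produces it, say $W=F+\{b\}$, and let $G$ be the set chosen with $F$. Any later member producing $W$ has the form $F'=F+\{b,b'\}$ with $b'\ne b$. If $b'\notin T_F$, then $\psi(F',G)=\psi(F,G)+2\le t$. By (D) this value is at most $t-2$, which contradicts the choice of $(F,G)$. Hence $b'\in T_F$, and there are at most $t-2$ such members $F'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{removal}]
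The hypotheses give $1\le t\le\eps n$ for $t=n-2d-1$, and $\cS$ is the family of safe members. We may assume that $\delta\le1$. Put $z=M-|\cS|$, so that $z\ge0$ by Theorem \ref{kleitman}. It is enough to prove
\begin{equation}\label{goal}
|\X|\le\delta z/2,
\end{equation}
since then $M-|\F|=z-|\X|\ge z/2\ge|\X|/\delta$.

Apply Proposition \ref{thin} with $\delta/16$ in place of $\delta$, and apply Lemma \ref{expandD} to $\X\cap\F^*$. For small $\eps$ we obtain
\[
|\X|\le\frac{\delta M}{16}+\frac t{n-t}\cdot4M\le\frac{\delta M}8 .
\]
This proves \eqref{goal} when $z\ge M/4$.

Suppose that $z<M/4$. We claim that $N(\cS)$, $N(\X)$ and $N^{t-1}(\cS^c)$ are pairwise disjoint. Let $F\in\X$, and take $G\in\F$ with $\psi(F,G)\le t-2$. Every set $F'$ within distance $2$ of $F$ has $\psi(F',G)\le t$, so $F'\notin\cS$. Thus $N(\cS)\cap N(\X)=\emptyset$. Next, for $F\in\cS$ and $G\in\F$, the distance from $[n]\setminus F$ to $G$ equals $\psi(F,G)\ge t+1$. Thus $N^{t-1}(\cS^c)\cap N(\F)=\emptyset$, and the claim follows.

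Since $|N^{t-1}(\cS^c)|=|N^{t-1}(\cS)|$, Lemmas \ref{expandD} and \ref{harper}(ii) give
\[
\frac{n-t}t\,|\X|\le|N(\X)|\le2^n-|N(\cS)|-|N^{t-1}(\cS)|\le32z .
\]
For small $\eps$ this is \eqref{goal}.

Finally, if $|\F|=M$, then $\X=\emptyset$. So $\Delta(\F)\le2d$, and $\F$ is a translation of $\K(n,2d)$ by Theorem \ref{kleitman}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainD}]
Split $\F$ into its members of even size and its members of odd size. Distances between the two classes are odd, so the classes impose no condition on each other.

The map $F\mapsto F\setminus\{n\}$ is a bijection from either parity class of $2^{[n]}$ onto $2^{[n-1]}$. Two sets in one class are at distance $2d+2$ exactly when their images are at distance $2d+1$ or $2d+2$. We have $2\le(n-1)-2d\le4\eps(n-1)$. So, for small $\eps$, Theorem \ref{removal} with $\delta=1$ applies on the ground set $[n-1]$.

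Hence each class of $\F$ has at most $V_{n-1}(d)$ members, with equality exactly when its image is a translation of $\K(n-1,2d)$. The preimages of these translations in a parity class are precisely the translations of $\E(n,d)$ that lie in that class. This gives both the bound and the case of equality.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Put $\Lambda=\binom{n-d-1}d=\binom{d+t}d$, and note that $\Lambda>d$ is large. Suppose that $\Delta(\F)>2d$. Then some $F,G\in\F$ are at distance at least $2d+3$, and so $t\ge2$.

Theorem \ref{removal} with $\delta=1/10$ gives $|\cS|\ge M-1.1\Lambda$. Since $\binom{n-d-2}{d-1}=\frac d{d+t}\Lambda$, Theorem \ref{stab}(ii) applies to $\cS$. After a translation, all but at most one member of $\cS$ lie in $\K(n,2d)$. Say that a set \emph{blocks} the members of $\K(n,2d)$ at distance more than $2d$ from it. No member of $\cS$ is blocked by $F$ or $G$. It therefore suffices to show that $F$ and $G$ together block at least $1.5\Lambda$ sets.

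A set of size $d+3$ blocks every $d$-set that meets it in exactly one element. The number of these is
\[
(d+3)\binom{d+t-2}{d-1}=\frac{(d+3)\,d\,t}{(d+t)(d+t-1)}\,\Lambda\ge1.5\Lambda .
\]
Adding an element $i$ to a set does not decrease the number of sets it blocks. Indeed, if $H$ ceases to be blocked, then $i\in H$ and $H\setminus\{i\}$ becomes blocked. So we may assume that $|F|,|G|\le d+2$.

Then $F$ and $G$ are disjoint, and both have size $d+1$ or $d+2$. A set of size $d+1$ blocks the $\Lambda$ sets of size $d$ disjoint from it. A set of size $d+2$ blocks the $\Lambda$ sets of size $d-1$ or $d$ disjoint from it. No set is counted for both $F$ and $G$, because $n-|F\cup G|\le t-2<d-1$. Hence at least $2\Lambda$ sets are blocked, as required.
\end{proof}

\subsection{Part III: Forbidden intersections}\label{partIII}

Let $\F$ be as in Theorem \ref{mainI}, and put
\[
\cL=\{F\in\F:|F|\ge100t\}.
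\]
The family $\cL$ satisfies (I). Let $\cS$ be the family of safe members of $\cL$, that is, of those meeting every member of $\cL$ in at least $t+1$ elements. Put $\X=\cL\setminus\cS$ and $z=M-|\cS|$. By Theorem \ref{katona}, $z\ge0$.

\begin{lemma}\label{expandI}
For every $\Y\subseteq\X$ there is a family $\W$, disjoint from $\cS$, such that $|\W|\ge99|\Y|$ and each member of $\W$ is obtained by adding one element to a member of $\Y$.
\end{lemma}

\begin{proof}
We list the members of $\Y$ as in Lemma \ref{expandD}. At each step, choose an unlisted $F\in\Y$ and a set $G\in\cL$ with $|F\cap G|$ as large as possible subject to $|F\cap G|\le t-1$. Let $F$ produce the sets $F\cup\{b\}$ with $b\in G\setminus F$. There are at least $99t$ of them. Each meets $G$ in at most $t$ elements, so none lies in $\cS$. Let $\W$ be the family of all sets produced.

Suppose that $W=F\cup\{b\}$ is first produced by $F$, chosen with $G$. A later member producing $W$ has the form $F'=W\setminus\{b'\}$ with $b'\in F$. If $b'\notin G$, then $|F'\cap G|=|F\cap G|+1\le t$. By (I) this value is at most $t-1$, which contradicts the choice of $(F,G)$. Hence $b'\in F\cap G$. So $W$ is produced at most $t$ times, and $|\W|\ge99|\Y|$.
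\end{proof}

\begin{lemma}\label{large}
We have $|\X|\le z/2$, and hence $|\cL|\le M-z/2$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{thin} to $\cL$ with $\delta=1/16$, obtaining $\cL^*$. Lemma \ref{expandI} for $\Y=\X\cap\cL^*$ gives $99|\Y|\le|N(\cL^*)|\le4M$. Thus $|\X|\le M/16+4M/99\le M/8$, and we are done if $z\ge M/4$.

Suppose that $z<M/4$, and let $\W$ be given by Lemma \ref{expandI} for $\Y=\X$. Every $H\in\cS\cup\W$ contains a member of $\cL$. So for every $F\in\cS$, the distance from $[n]\setminus F$ to $H$ is at least $|F\cap H|\ge t+1$. Consequently, $\cS$, $\W$ and $N^t(\cS^c)$ are pairwise disjoint. By Lemma \ref{harper}(i),
\[
99|\X|\le|\W|\le2^n-(M-z)-(2^n-M-16z)=17z . \qedhere
\]
\end{proof}

\begin{lemma}\label{small}
If $\F$ has a member $G$ with $t\le|G|<100t$, then $z\ge2^{n/2}$.
\end{lemma}

\begin{proof}
No member of $\cS$ meets $G$ in exactly $t$ elements. So $\cS$ is the union of
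\[
\cS^-=\{F\in\cS:|F\cap G|<t\}\qquad\text{and}\qquad\cS^+=\{F\in\cS:|F\cap G|>t\}.
\]
Enlarge each $F\in\cS^-$ by elements of $G$ until it meets $G$ in exactly $t$ elements. The resulting sets are not in $\cS$, and each arises from at most $2^t$ sets $F$. Adding them to $\cS$ preserves the $(t+1)$-intersecting property, so there are at most $z$ of them by Theorem \ref{katona}. Thus $|\cS^-|\le2^tz$, and
\begin{equation}\label{plus}
|\cS^+|\ge M-2^{t+1}z .
\end{equation}

If $|G|=t$, then $\cS^+=\emptyset$. Hence $z\ge2^{-t-1}M\ge2^{n/2}$ for small $\eps$.

If $|G|>t$, then the family $\G=\cS^+\cup\{H\subseteq[n]:G\subseteq H\}$ is $(t+1)$-intersecting. With $i=\lfloor n/2\rfloor$ we have
\[
|\G_i|\ge\binom{n-|G|}{i-|G|}\ge4^{-|G|}\binom ni\ge\frac{2^{n-200t}}{n+1}.
\]
Lemma \ref{shadow} and \eqref{plus} give $2^{t+1}z\ge M-|\G|\ge|\G_i|/n$. Again $z\ge2^{n/2}$ for small $\eps$.
\end{proof}

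\begin{proof}[\bf Proof of Theorem \ref{mainI}]
Suppose first that $\F$ has a member $G$ with $t\le|G|<100t$. By Lemmas \ref{large} and \ref{small}, for small $\eps$ we have
\[
|\F|\le M-2^{n/2-1}+\sum_{i<100t}\binom ni<M .
\]
Otherwise every member of $\F\setminus\cL$ has fewer than $t$ elements. Lemma \ref{large} then gives
\[
|\F|\le M-\frac z2+\sum_{i=0}^{t-1}\binom ni\le|\K^*(n,t)| .
\]
Equality forces $\F$ to contain all sets of size less than $t$, and it forces $z=0$. In that case $\X=\emptyset$, and $\cL^c$ is an $s$-union family of size $M$. By Theorem \ref{katona}, $\F$ is $\K^*(n,t)$ up to a permutation of $[n]$.
\end{proof}

\end{document}
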